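\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,array}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\newcommand{\ru}[1]{\lceil #1\rceil}

\title[Anti-canonical maps of weak $\bQ$-Fano threefolds]{On pencils and generic finiteness in the anti-canonical geometry of weak $\bQ$-Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

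\begin{abstract}
Let $V$ be a canonical weak $\bQ$-Fano $3$-fold. We show that $|-mK_V|$ is not composed with a pencil for any $m\geq 10$. Outside five explicit numerical types the same holds for $m\geq 9$, and $9$ cannot be lowered. We show that the $m$-th anti-canonical map is generically finite for all $m\geq 22$, which is optimal. It is birational for all $m\geq 30$ unless the anti-canonical model of $V$ is a hypersurface of degree $66$ in $\bP(1,5,6,22,33)$.
\end{abstract}

\maketitle

\section{\bf Introduction}

The ground field is $\bC$, and the terminology is that of \cite{KM}.

A {\it canonical} (resp.\ {\it terminal}) {\it weak $\bQ$-Fano $3$-fold} is a normal projective $3$-fold $V$ with canonical (resp.\ terminal) singularities such that $-K_V$ is nef and big. Put $P_{-m}=h^0(V,-mK_V)$ and let $\varphi_{-m}$ be the rational map given by $|-mK_V|$.

\begin{prob}\label{prob}
Find the smallest integers $c_1,c_2,c_3$ such that, for every canonical weak $\bQ$-Fano $3$-fold, $\varphi_{-m}$ has image of dimension $>1$ for all $m\geq c_1$, is generically finite for all $m\geq c_2$, and is birational for all $m\geq c_3$.
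\end{prob}

Two examples give $c_1\geq 9$, $c_2\geq 22$ and $c_3\geq 33$.

\begin{example}[{\cite[Lists 16.6, 16.7]{IF}}]\label{ex}
For a general $X_{24,30}\subset\bP(1,8,9,10,12,15)$, the image of $\varphi_{-8}$ is a curve. For a general $X_{66}\subset\bP(1,5,6,22,33)$, the image of $\varphi_{-21}$ is a surface, and $\varphi_{-32}$ has degree $2$.
\end{example}

M.~Chen and C.~Jiang \cite{CJ16} proved $c_1\leq 71$ and $c_3\leq 97$. For $\bQ$-factorial terminal $\bQ$-Fano $3$-folds of Picard number one, they showed that $\dim\overline{\varphi_{-m}(V)}>1$ for some $m\leq 10$, and that $\varphi_{-m}$ is birational for $m\geq 39$. They later improved the general bounds by allowing a change of model.

\begin{thm}[{\cite{CJ20}}]\label{CJ}
Every canonical weak $\bQ$-Fano $3$-fold is birational to a terminal weak $\bQ$-Fano $3$-fold on which $\varphi_{-m}$ has image of dimension $>1$ for $m\geq 37$ and is birational for $m\geq 52$.
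\end{thm}

Jiang and Zou \cite{JZ} then proved $c_3\leq 59$, by showing that $|-mK_V|$ is not composed with a pencil once $P_{-m}>12m+1$. Our main theorem improves both parts of Theorem \ref{CJ}, on $V$ itself, and determines $c_2$.

\begin{thm}\label{main}
Let $V$ be a canonical weak $\bQ$-Fano $3$-fold.
\begin{enumerate}
\item $\dim\overline{\varphi_{-m}(V)}>1$ for all $m\geq 10$. The same holds for $m=9$, unless $P_{-1}=0$ and the Reid basket of a terminalization of $V$ is one of
\begin{align*}
\cE_1&=\{2\times(1,2),3\times(2,5),(1,3),(1,4)\},\\
\cE_2&=\{5\times(1,2),2\times(1,3),(2,7),(1,4)\},\\
\cE_3&=\{5\times(1,2),2\times(1,3),(3,11)\},\\
\cE_4&=\{5\times(1,2),(1,3),(3,10),(1,4)\},\\
\cE_5&=\{5\times(1,2),(1,3),2\times(2,7)\}.
\end{align*}
\item $\varphi_{-m}$ is generically finite for all $m\geq 22$.
\item $\varphi_{-m}$ is birational for all $m\geq 30$, unless the anti-canonical model of $V$ is a hypersurface of degree $66$ in $\bP(1,5,6,22,33)$. In that case $\varphi_{-m}$ is birational exactly when $m\geq 33$.
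\end{enumerate}
\end{thm}

\begin{remark}
By Example \ref{ex}, $c_2=22$ and $c_1\in\{9,10\}$. The five exceptional types have $P_{-2}=P_{-3}=0$, so $9$ is the optimal constant among $3$-folds with $|-2K_V|\neq\emptyset$. We do not know whether any of the five types occurs. If none does, then $c_1=9$. If one of the first four does, then $c_1=10$, because these have $P_{-9}=2$. We do not claim that $30$ is optimal in (3).
\end{remark}

\begin{remark}
Anti-pluricanonical sections push forward under birational contractions. So the bounds of Theorem \ref{main} pass from $V$ to each of its $K$-Mori fiber spaces in the sense of \cite{CJ20}.
\end{remark}

The main tool is a lower bound for the degree of a moving surface. It does not involve the Gorenstein index or the Picard number.

\begin{thm}\label{key}
Let $X$ be a $\bQ$-factorial terminal weak $\bQ$-Fano $3$-fold. Let $S$ be a general member of a pencil without fixed components, and assume that $S$ is prime and $h^0(X,K_X+S)=0$. Put $\lambda=(K_X^2\cdot S)/(-K_X^3)$. Then
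$$\max\{\lambda,\lambda^2\}\cdot(-K_X^3)\geq \tfrac12 .$$
\end{thm}

To prove it we make $S-K_X$ nef by terminal flips, control the change of intersection numbers, and apply Riemann--Roch. Combining the minimal model program for a movable system with Riemann--Roch goes back to Alexeev \cite{Ale}. Together with the basket calculus of J.~A.~Chen and M.~Chen \cite{CC}, Theorem \ref{key} reduces part (1) of Theorem \ref{main} to a few cases. For parts (2) and (3) we restrict to curves as in \cite{C,CJ16}. The difficult case is a fibration by elliptic curves of small degree, which we treat by a local volume estimate.

Section \ref{sec pre} fixes the notation and Section \ref{sec GI} proves Theorem \ref{key}. Section \ref{sec baskets} contains the numerical results on baskets, and Section \ref{sec crit} the criteria for generic finiteness and birationality. Theorem \ref{main} is proved in Section \ref{sec proof}.

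\section{\bf Preliminaries}\label{sec pre}

A terminalization does not change the anti-canonical ring. So from now on $X$ is a $\bQ$-factorial terminal weak $\bQ$-Fano $3$-fold. We write $f\colon X\to Z$ for the morphism to its anti-canonical model, and
$$A=-K_X,\qquad v=A^3,\qquad Q_k=P_{-k}-P_{-(k-1)}.$$
Let $B_X=\{(b_i,r_i)\}$ be the Reid basket, where $0<b_i\leq r_i/2$. Let $r_{\max}$ be the maximum and $r_X$ the least common multiple of the $r_i$. Any two $\bQ$-factorial terminalizations of $Z$ are connected by flops and have the same basket \cite{Kol}.

We use the following known facts. By \cite[Theorem 1.1]{CC} and \cite[Corollary 5.1]{C}, $P_{-8}\geq 2$ and $P_{-m}>0$ for $m\geq 6$. By \cite{KMMT} and \cite[10.3]{YPG},
\begin{equation}\label{24}
\sum_i\Big(r_i-\frac1{r_i}\Big)\leq 24 .
\end{equation}
If $P_{-a},P_{-b}>0$, then $P_{-(a+b)}\geq P_{-a}+P_{-b}-1$.

\subsection{Pencils}\label{pencils}
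Suppose that $|mA|$ is composed with a pencil. Since $h^1(\OO_X)=0$, the pencil is rational, and
$$mA\sim nS+F,\qquad n=P_{-m}-1.$$
Here $F\geq 0$, the divisor $S$ is prime, and $h^0(jS)=j+1$ for $0\leq j\leq n$. Distinct members $S_p$ $(p\in\bP^1)$ of $|S|$ have no common component. The number $\lambda=A^2S/v$ satisfies $0<\lambda\leq m/n$.

\subsection{Reid's Riemann--Roch formula}
Near each singular point of $X$, a Weil divisor $D$ is linearly equivalent to a multiple $kA$. For each pair $(b_i,r_i)$ coming from that point, let $x_i=x_i(D)\in[0,r_i)$ be the residue of $kb_i$ modulo $r_i$. Put
$$N(D)=\sum_i\frac{x_i(r_i-x_i)}{r_i}.$$
Adding the formulas of \cite[10.2]{YPG} for $D$ and $-D$, and using Serre duality, we get
\begin{equation}\label{RR}
\chi(D)-\chi(D-A)=\chi(D)+\chi(-D)=2+\tfrac12\big(AD^2-N(D)\big).
\end{equation}
Integrality and polarization give
\begin{equation}\label{cong}
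AD^2-N(D)\in2\bZ,\qquad A^2D+\sum_i\frac{b_ix_i}{r_i}\in\bZ .
\end{equation}
In particular $r_XA^2D\in\bZ$. If $S$ is a prime divisor, then $h^2(\OO_S)=h^3(-S)=h^0(S-A)$. Hence
\begin{equation}\label{minusS}
\chi(-S)=1-\chi(\OO_S)\geq -h^0(S-A).
\end{equation}
Formulas \eqref{RR}--\eqref{minusS} do not use that $A$ is nef. They hold on every $\bQ$-factorial terminal projective model of $X$.

\subsection{Packings of baskets}\label{packings}
We use the method of \cite[Section 2]{CC}, with one change: we allow the auxiliary pair $(0,1)$, which contributes nothing. Inside a basket we abbreviate $(1,r)$ to $r$ and write multiplicities as exponents. Thus $\cE_2=\{2^5,3^2,(2,7),4\}$.

Once $P_{-1}$ is fixed, Riemann--Roch reads
\begin{align}
v&=2P_{-1}-6+\sum_i\frac{b_i(r_i-b_i)}{r_i},\label{vol}\\
Q_k&=2+k^2(P_{-1}-3)+\sum_i\Big(\tbinom k2b_i-\sum_{j\geq1}\max\{kb_i-jr_i,0\}\Big).\label{Q}
\end{align}
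These formulas define $v$, $Q_k$ and $P_{-k}$ for an arbitrary basket. All tables of anti-plurigenera below are computed from them. Replacing two pairs by their sum lowers neither $v$ nor any $Q_k$.

Such a replacement is a {\it prime packing of index} $r=r_1+r_2$ if $|b_1r_2-b_2r_1|=1$. It raises $v$ by $1/(rr_1r_2)$, preserves $Q_k$ for $k<r$, and raises $Q_r$ by $1$. A {\it packing} of $B$ is the result of a possibly empty sequence of prime packings.

Every pair of index at least $3$ arises from a unique prime packing. Let $B^{[n]}$ be the basket obtained from $B_X$ by undoing all prime packings of index $>n$. If $B_X$ is a packing of a basket with indices $\leq n$, then so is $B^{[n]}$. By \eqref{Q}, $\sum b_i=10-5P_{-1}+P_{-2}$, and $B^{[4]}=\{2^{n_2},3^{n_3},4^{n_4}\}$ with
\begin{equation}\label{B4}
\begin{gathered}
n_2=5-6P_{-1}+4P_{-2}-P_{-3},\qquad n_3=4-2P_{-1}-2P_{-2}+3P_{-3}-P_{-4},\\
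n_4=1+3P_{-1}-P_{-2}-2P_{-3}+P_{-4},\qquad 12\,v(B^{[4]})=Q_3+Q_4-Q_1-2 .
\end{gathered}
\end{equation}

\section{\bf A geometric inequality}\label{sec GI}

In this section $S$ is a prime divisor which is a general member of a pencil without fixed components. Since $S$ is movable, an $S$-MMP over $Z$ consists of flops. These preserve $B_X$, $A^2S$, $AS^2$ and all spaces of sections. So we may assume that $S$ is $f$-nef.

\begin{prop}\label{flips}
There is a sequence of $K$-flips $X=X_0\dashrightarrow\cdots\dashrightarrow X_l$ with the following properties. Here $A_j=-K_{X_j}$ and $S_j$ is the strict transform of $S$.
\begin{enumerate}
\item $S_l+A_l$ is nef and big, and $\chi(X_l,S_l)=h^0(X,S)$.
\item $AS^2\geq A_lS_l^2$ and $AS(A+S)\geq A_lS_l(A_l+S_l)>0$.
\item If $\chi(X,S)\neq h^0(X,S)$, then $AS^2\geq4(A_j\cdot\Gamma)$ for some $j$ and some flipping curve $\Gamma\subset X_j$.
\end{enumerate}
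\end{prop}

\begin{proof}
By \cite[Corollary 1.3.2]{BCHM}, $X$ is a Mori dream space. As $S$ is $f$-nef, $S+\mu A$ is nef for $\mu\gg0$. Run the $S$-MMP with scaling of $A$. Let $\mu_j\geq 0$ be the least number such that $S_j+\mu_jA_j$ is nef.

If $\mu_j>0$, the contracted ray $R$ has $(S_j+\mu_jA_j)\cdot R=0$ and $A_j\cdot R>0$. It is small, since $S_j$ is movable. So every step is a $K$-flip, and all the models are $\bQ$-factorial and terminal. On the last model $S$ is nef and $A$ is big, so $AS^2\geq0$ there.

Let $l$ be the first index with $\mu_l\leq1$. Then $S_l+A_l$ is nef and big, and (1) follows from Kawamata--Viehweg vanishing.

Consider any step $X_j\xrightarrow{g}Y\xleftarrow{g^+}X_{j+1}$, and put $w_j=A_jS_j^2-A_{j+1}S_{j+1}^2$. The flip does not change an intersection number in which one factor is pulled back from $Y$. Choose $H$, pulled back from $Y$, such that $S_{j+1}+H$ is ample. For $k$ large and divisible, let $M_1,M_2\in|k(S_j+H)|$ be general. On $X_{j+1}$ their intersection misses the flipped curves. Hence
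\begin{equation}\label{w}
k^2w_j=\sum_\Gamma i_\Gamma\,(A_j\cdot\Gamma)>0,
\end{equation}
where $\Gamma$ runs over the flipping curves and $i_\Gamma$ is the intersection multiplicity of $M_1$ and $M_2$ along $\Gamma$. Thus the numbers $A_jS_j^2$ decrease and are non-negative. In particular $w_j\leq AS^2$.

Since $S_j+\mu_jA_j$ comes from $Y$, the flip raises $A^2S$ by $w_j/\mu_j$. This is less than $w_j$ when $j<l$. On the general member $S_l$, the divisor $A_l$ is big and $A_l+S_l$ is nef and big. This proves (2).

For (3), choose $j<l$ with $\chi(X_j,S_j)\neq\chi(X_{j+1},S_{j+1})$. The two sheaves have the same direct image on $Y$. As $\mu_j>1$, the divisor $S_{j+1}+A_{j+1}$ is $g^+$-ample, so $R^1g^+_*\OO(S_{j+1})=0$. Therefore $R^1g_*\OO(S_j)\neq0$.

The divisor $S_j-K_{X_j}-M_1/k$ is $g$-ample. Nadel vanishing gives a subsheaf $\mathcal J\subset\OO(S_j)$ without higher direct images on $Y$. It equals $\OO(S_j)$ at the smooth points where $(X_j,M_1/k)$ is klt. Since $R^1g_*(\OO(S_j)/\mathcal J)\neq0$, this pair is not klt at the generic point of some flipping curve $\Gamma$.

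If a movable system $\mathcal M$ on a smooth surface germ is such that $\mathcal M/k$ is not klt, then two general members have intersection multiplicity at least $4k^2$ \cite[Theorem 3.1]{Cor}. So $i_\Gamma\geq4k^2$, and \eqref{w} gives $AS^2\geq w_j\geq4(A_j\cdot\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
On $X_l$ we have $\chi(S_l)\geq2$, and $\chi(-S_l)\geq0$ by \eqref{minusS}. So \eqref{RR} gives $A_lS_l^2\geq N(S_l)$.

If $N(S_l)\neq0$, then $N(S_l)\geq\frac12$, and hence $AS^2\geq\frac12$. If $N(S_l)=0$, then $A_lS_l(A_l+S_l)$ is a positive integer by \eqref{cong}, and hence $A^2S+AS^2\geq1$.

The Hodge index theorem gives $AS^2\leq\lambda^2v$. So $\lambda^2v\geq\frac12$ or $(\lambda+\lambda^2)v\geq1$. Either inequality implies the theorem.
\end{proof}

\begin{prop}\label{effective}
Suppose that $m\geq9$, that $P_{-m}\geq4$, and that $|mA|$ is composed with a pencil $|S|$. Then $h^0(S-A)>0$.
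\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{lower}
P_{-m}>\tfrac1{12}m(m+1)(2m+1)v-\eta,
\end{equation}
with $\eta=4.66$ in general and $\eta=3.91$ if $r_{\max}\leq20$. By \eqref{RR},
$$P_{-m}=\sum_{k=-m}^m\big(1+\tfrac14k^2v-\tfrac14N(kA)\big).$$
On residues modulo $r$, the function $x(r-x)/4r$ has mean $(r-1/r)/24$. It exceeds its mean by $(r^2+2)/48r-(x-r/2)^2/4r$. Full periods contribute no excess. The total excess over $u$ distinct residues is at most
$$\frac{u(r^2+3-u^2)}{48r}\leq\theta(r)\Big(r-\frac1r\Big),\qquad \theta(r)=\frac{(r^2+3)^{3/2}}{72\sqrt3\,(r^2-1)}.$$
The function $\theta$ increases for $r\geq3$, and $\theta(2)<\theta(20)$. Moreover $24\theta(20)<3.91$, $24\theta(23)<4.66$ and $(24-\frac1{24})\theta(24)<4.66$. Now \eqref{lower} follows from \eqref{24}.

Put $n=P_{-m}-1\geq3$. By Theorem \ref{key} and $\lambda\leq m/n$, it suffices to prove $2mv<n$ and $2m^2v<n^2$. The first is immediate from \eqref{lower}. For the second we have
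$$2m^2v<\frac{24m\,(n+1+\eta)}{(m+1)(2m+1)}.$$
The right side is less than $n^2$, except when $m=9$, $n=3$ and $r_{\max}\geq21$. In that case a failure would give $1/18\leq v<0.061$. But \eqref{24} shows that $r_X$ divides one of $42,22,23,24$. This is incompatible with $r_Xv\in\bZ$.
\end{proof}

\section{\bf Baskets with small invariants}\label{sec baskets}

The case divisions in this section follow those of \cite[Section 4]{CC}.

\subsection{The case $P_{-1}>0$}
The following baskets are taken with $P_{-1}=1$.
{\small
\begin{equation}\label{tab1}
\begin{array}{l|c|cccccc|cc}
&v&P_{-4}&P_{-5}&P_{-6}&P_{-7}&P_{-8}&P_{-9}&P_{-12}&P_{-14}\\ \hline
B_1=\{2,(2,5),3,4,9\}&1/180&1&1&1&1&2&3&5&5\\
B_2=\{2,(2,5),(2,7),8\}&1/280&1&1&1&2&3&3&4&5\\
B_3=\{(3,7),3,4,8\}&1/168&1&1&1&2&3&4&5&6\\
B_4=\{2^2,3^2,5,8\}&1/120&1&1&2&2&3&4&6&7\\
B_5=\{2^2,3^2,6,7\}&1/42&1&1&3&4&5&6&11&16\\
B_6=\{(2,5)^2,4,7\}&1/140&1&2&2&3&4&4&6&8\\
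B_7=\{2,(2,5),3,5,6\}&0&1&2&3&3&3&3&5&5\\ \hline
B_1'=\{2,(3,8),4,9\}&1/72&1&1&1&1&3&4&7&9\\
B_{54}=\{2,(2,5),4,(2,9)\}&1/180&2&3&3&3&4&5&7&9\\
B_{66}=\{2,(2,5),3,(2,11)\}&1/330&1&2&3&3&3&3&6&6
\end{array}
\end{equation}}

\begin{lem}\label{P1>0}
Assume that $P_{-1}>0$.
\begin{enumerate}
\item If $P_{-4}=1$, then $B_X$ is a packing of one of $B_1,\dots,B_7$. If also $P_{-9}\leq3$, then $B_X$ is $B_2$, $B_{66}$, or $\{2,(2,5),3,4,s\}$ with $9\leq s\leq11$.
\item There is no $\delta\in[\frac14,1]$ such that $P_{-k}=1+\rd{k\delta}$ for all $k\leq6$.
\item If $v(B^{[8]})\leq0$, then $B_X$ is $B_{66}$, $B_{54}$, $\{2,(2,5),(3,13)\}$, $\{2,(2,5),3,4,s\}$ or $\{2,(3,8),4,s\}$, where $9\leq s\leq11$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $Q_k\geq Q_1\geq0$ and $Q_3+Q_4\geq Q_1+Q_2$. If $v(B^{[4]})<0$, these inequalities and \eqref{B4} leave the five cases below. The only other candidate, $(P_{-1},\dots,P_{-4})=(1,2,3,3)$, has $n_4=-1$. We write $q_5,q_6$ for the values of $Q_5,Q_6$ on $B^{[4]}$.
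$$\begin{array}{c|c|l|c|c}
&P_{-1},\dots,P_{-4}&B^{[4]}&v(B^{[4]})&(q_5,q_6)\\ \hline
\text{(a)}&2,3,4,5&\{2,3,4\}&-1/12&(0,0)\\
\text{(b)}&1,2,2,3&\{2^5,3,4\}&-1/12&(-1,0)\\
\text{(c)}&1,1,2,2&\{2,3^4,4\}&-1/12&(-1,0)\\
\text{(d)}&1,1,1,2&\{2^2,3,4^3\}&-1/12&(-1,-1)\\
\text{(e)}&1,1,1,1&\{2^2,3^2,4^2\}&-1/6&(-2,-2)
\end{array}$$
Let $\epsilon_1,\epsilon_2,\epsilon_3$ count the prime packings between $B^{[4]}$ and $B_X$ which produce $(2,5)$, $(1,5)$, $(1,6)$ respectively. Then $\epsilon_3\leq\epsilon_2$ and
$$Q_5=q_5+\epsilon_1+\epsilon_2,\qquad Q_6=q_6+\epsilon_2+\epsilon_3 .$$

(1) We are in case (e). Since $Q_5,Q_6\geq0$, either $\epsilon_2=2$, or $\epsilon_2=\epsilon_3=1$ and $\epsilon_1\geq1$. We use $v>0$ in each subcase.

If $\epsilon_2=1$ and $\epsilon_1=2$, then $B_X=\{(2,5)^2,4,s\}$ and $v=\frac3{20}-\frac1s$. So $B_X$ is a packing of $B_6$.

If $\epsilon_2=\epsilon_1=1$, then $B_X=U\cup\{s\}$, where $U$ is one of
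$$\{2,(2,5),3,4\},\ \{2,(3,8),4\},\ \{2,(2,5),(2,7)\},\ \{(3,7),3,4\},\ \{(3,7),(2,7)\}.$$
Here $v+\frac1s$ equals $\frac7{60},\frac18,\frac9{70},\frac{11}{84},\frac17$ respectively. So $s\geq9$ in the first two cases, and $B_X$ is a packing of $B_1$. In the other three $s\geq8$, and $B_X$ is a packing of $B_2$ or $B_3$.

If $\epsilon_2=2$ and $\epsilon_1=0$, then $B_X$ consists of $\{2^2,3^2\}$ and either two pairs $(1,s_1),(1,s_2)$ with $s_i\geq5$, or their sum. Then $v\leq\frac13-\frac4{s_1+s_2}$, so $s_1+s_2\geq13$. Thus $B_X$ is a packing of $B_4$ or $B_5$.

If $\epsilon_2=2$ and $\epsilon_1\geq1$, then $\epsilon_3\geq1$, since otherwise $v\leq v(\{(4,10),5^2\})=0$. Thus $B_X$ is a packing of $B_7$.

If $P_{-9}\leq3$, then $B_X$ comes from $B_1$, $B_2$ or $B_7$ by prime packings of index $\geq10$. With \eqref{24}, this gives the stated list.

(2) In cases (a)--(d) we claim that
\begin{equation}\label{eps}
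\epsilon_2\geq1,\qquad\epsilon_1+\epsilon_2+\epsilon_3\geq2 .
\end{equation}
Note that $\epsilon_1\leq1$. Suppose that $\epsilon_2=0$. In (a) and (d) we get $Q_6<Q_1$, which is impossible. In (b) and (c) we get $P_{-6}\leq P_{-4}$. This contradicts $P_{-6}\geq P_{-4}+P_{-2}-1$ in (b), and $P_{-6}\geq2P_{-3}-1$ in (c).

Suppose next that $(\epsilon_1,\epsilon_2,\epsilon_3)=(0,1,0)$. In (a)--(c) no further packing is possible, and $v=-1/30$. In (d) we have $v\leq v(\{2^2,(4,16)\})=0$. This proves \eqref{eps}.

It follows that $Q_5+Q_6\geq3,2,2,1$ in cases (a)--(d) respectively. If $P_{-k}=1+\rd{k\delta}$, these cases correspond to $\delta=1$ and to $\delta$ in $[\frac12,\frac23)$, $[\frac13,\frac12)$, $[\frac14,\frac13)$. Then $Q_5+Q_6=2,1,1,0$, a contradiction. If $\delta\in[\frac23,\frac34)$, then $n_4=-1$. If $\delta\in[\frac34,1)$, then $B^{[4]}=\{2^4,3^3\}$, so $Q_6\geq2$. Both are absurd.

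(3) If $v(B^{[4]})=0$, then $B_X\neq B^{[4]}$, and the first prime packing has index $5$ or $7$. So $v(B^{[8]})\leq0$ forces $v(B^{[4]})<0$.

In cases (a)--(d) we have $v(B^{[6]})=-\frac1{12}+\frac{\epsilon_2}{20}+\frac{\epsilon_1+\epsilon_3}{30}$. By \eqref{eps}, $B^{[8]}=B^{[6]}$ has volume $0$ and $\epsilon_2=1$. This basket must admit a prime packing of index $\geq9$, so it contains $(1,4)$ and $(1,5)$. Hence it is $\{2,(2,5),4^2,5\}$, and $B_X$ is $B_{54}$ or $\{2,(2,5),(3,13)\}$.

In case (e), $B_X$ is not a packing of any of $B_2,\dots,B_6$. If it is a packing of $B_7$, then $B^{[8]}=B_7$ and $B_X=B_{66}$. Otherwise $B_X=U\cup\{s\}$ with $U$ one of the first two baskets in the proof of (1).
\end{proof}

\subsection{The case $P_{-1}=0$}
Put $\cC(s,j)=\{2^{9-j},(j+1,2j+3),s\}$. The next table gives $P_{-k}$ when $P_{-1}=0$. The baskets $\cE_i$ have $P_{-2}=0$, and the baskets $\cC(s,j)$ have $P_{-2}=1$.
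{\small
\begin{equation}\label{tab2}
\begin{array}{l|c|cccccccccccc}
&v&k=3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
\cE_1&1/60&0&0&1&1&1&2&2&4&4&6&7&8\\
\cE_2&1/84&0&1&0&1&1&2&2&3&3&5&5&7\\
\cE_3&1/66&0&1&0&1&1&2&2&3&4&6&6&8\\
\cE_4&1/60&0&1&0&1&1&2&2&4&4&6&7&9\\
\cE_5&1/42&0&1&0&1&2&3&3&5&6&8&9&13\\
\cE_6=\{2^4,(2,5),3^2,4^2\}&1/30&0&1&1&2&2&4&5&7&8&12&14&17\\
\cE_7=\{2^3,(2,5),3^5\}&1/30&1&1&1&3&3&4&6&8&9\\
\cE_8=\{2^4,3^5,4\}&1/12&1&2&2&5&6&9&13&17&21\\
\cE_9=\{2^3,3^7\}&1/6&2&3&4&9&12&17&25&33&42\\ \hline
\cC(5,2)&1/70&0&1&1&2&2&3&3&5\\
\cC(5,j),\ j\geq3&&0&1&1&2&2&3&4&6\\
\cC(6,1)&1/30&0&1&1&3&3&5&5&8\\
\cC(7,0)&1/42&0&1&0&2&2&4&4&6
\end{array}
\end{equation}}

\begin{lem}\label{P1=0}
Assume that $P_{-1}=0$. Then one of the following holds:
\begin{enumerate}
\item $P_{-2}=0$, and $B_X$ is one of $\cE_1,\dots,\cE_6$ or a packing of one of $\cE_7,\cE_8,\cE_9$;
\item $B_X$ is $\cC(6,1)$, $\cC(7,0)$, or $\cC(5,j)$ with $j\geq2$;
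\item $P_{-2}>0$, $Q_8+Q_9\geq3$ and $Q_{10}\geq3$.
\end{enumerate}
In all cases $v(B^{[8]})>0$, $P_{-12}\geq5$ and $P_{-14}\geq5$.
\end{lem}

\begin{proof}
If $P_{-2}=0$, then (1) holds by the list of $23$ baskets in \cite[Theorem 3.5]{CC}. Assume that $P_{-2}>0$, so that $\sigma=\sum b_i\geq11$. Every packing of one of the following baskets satisfies (3).
{\small
$$\begin{array}{l|c||l|c}
&Q_8,Q_9,Q_{10}&&Q_8,Q_9,Q_{10}\\ \hline
\{2^\sigma\},\ \sigma\geq13&\geq18,19,27&\{2^7,(2,5),3^2\}&2,1,3\\
\{2^{11},3\}&7,6,10&\{2^9,4,5\}&3,1,4\\
\{2^7,3^4\}&6,7,9&\cC(6,2)&2,1,3\\
\{2^8,3^2,4\}&4,3,5&\cC(7,1)&3,1,4
\end{array}$$}
The baskets $\{2^{12}\}$, $\{2^8,3^3\}$ and $\{2^9,4^2\}$ have volume $0$. Also $n_2=9-P_{-3}\leq9$ when $\sigma=11$. So $B_X$ is a packing of a basket in this list, unless $B^{[4]}$ is $\{2^9,3^2\}$ or $\{2^9,3,4\}$.

In the first case $v\leq v(\{(11,24)\})<0$. In the second case, $\{2^9,(2,7)\}$ and $\{(10,21),4\}$ have negative volume, so $B_X=\cC(s,j)$ with $s\geq5$. Here $s\leq7$ by \eqref{24}, and $\cC(5,1)$ and $\cC(6,0)$ have volume $0$. So either (2) holds, or $B_X$ is a packing of $\cC(6,2)$ or $\cC(7,1)$.

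In every case $B_X$ is a packing of a basket with positive volume and indices $\leq7$; note that $\cE_3$ and $\cE_4$ are packings of $\cE_2$. Hence $v(B^{[8]})>0$. The bounds on $P_{-12}$ and $P_{-14}$ follow from \eqref{tab2} in case (1), and from $P_{-10}\geq5$ and $P_{-2}>0$ otherwise.
\end{proof}

\section{\bf Criteria for generic finiteness and birationality}\label{sec crit}

Let $m_0\leq8$ be the least positive integer with $P_{-m_0}\geq2$. Let $m_1$ be the least one for which the image of $\varphi_{-m_1}$ has dimension $>1$. In this section we assume $m_1\leq10$; this is proved independently in Subsections \ref{pf1} and \ref{pf2}.

Choose algebraically independent functions $t_0,t_1$, where $t_i$ is a ratio of two sections of $m_iA$. Let $\pi\colon W\to X$ be a resolution on which both are morphisms to $\bP^1$. We replace $W$ by higher models freely. After a Stein factorization we may assume that $t_0$ has connected fibers. Let $S\subset W$ be a general fiber of $t_0$, and let $C\subset S$ be a connected component of a general fiber of $(t_0,t_1)$. Put
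$$L=\pi^*A,\qquad\zeta=L\cdot C>0,\qquad g=g(C).$$
Writing $K_W=-L+\sum a_jE_j$, we have
\begin{equation}\label{zeta}
\zeta=2-2g+\sum a_j(E_j\cdot C).
\end{equation}

\begin{definition}
A rational number $c=\alpha+\beta$, with $\alpha>0$ and $\beta\geq0$, is {\it admissible} if
$$\alpha L\equiv S+M+E,\qquad(M+\beta L)|_S\equiv C+M'+E',$$
where $M,M'$ are nef and $E,E'$ are effective $\bQ$-divisors.
\end{definition}

For example, $m_0+m_1\leq18$ is admissible. The next lemma is a variant of the criteria of \cite[Section 5]{CJ16}; see also \cite[Section 3]{J}.

\begin{lem}\label{criterion}
Let $c$ be admissible.
\begin{enumerate}
\item If $g=0$, then $\zeta\geq2$. If $g\geq1$, then $\zeta\geq(2g-1)/c$.
\item Let $m\geq18$. Then $\varphi_{-m}$ distinguishes different general curves $C$. It is generically finite if $(m+1-c)\zeta>\max\{2-g,0\}$. It is birational if $(m+1-c)\zeta>2$.
\end{enumerate}
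\end{lem}

\begin{proof}
Let $m+1>c$. We may assume that $L$ and $E$ are supported on a simple normal crossing divisor, and that $S$ and $C$ are general with respect to the other divisors. Put $\Lambda=((m+1)L-E)|_S$. The divisors
\begin{align*}
(m+1)L-E-S&\equiv(m+1-\alpha)L+M,\\
\Lambda-E'-C&\equiv(m+1-c)L|_S+M'
\end{align*}
are nef and big. Kawamata--Viehweg vanishing gives surjections
\begin{align*}
H^0(W,K_W+\ru{(m+1)L-E})&\to H^0(S,K_S+\ru{\Lambda}),\\
H^0(S,K_S+\ru{\Lambda-E'})&\to H^0(C,K_C+D),
\end{align*}
where $\deg D\geq(m+1-c)\zeta$. The first space on the left embeds in $H^0(X,mA)$. So the map given by $|K_C+D|$ factors through $\varphi_{-m}|_C$.

(1) The case $g=0$ follows from \eqref{zeta}. For $g\geq1$, take the least $m$ with $(m+1-c)\zeta>1$. Then $|K_C+D|$ is free of degree $\geq2g$. Hence $2g\leq m\zeta\leq c\zeta+1$.

(2) Since $m-m_i\geq6$, both $t_0$ and $t_1$ factor through $\varphi_{-m}$. Let $C_1,C_2$ be distinct components of a general fiber of $t_1|_S$. Repeat the argument above with $(\alpha,\beta)=(m_0,m_1)$ and with $C_1+C_2$ in place of $C$. We get a surjection onto $H^0(K_{C_1}+D_1)\oplus H^0(K_{C_2}+D_2)$. Both summands are non-zero, because $\deg D_i\geq\zeta$. So $\varphi_{-m}$ distinguishes $C_1$ from $C_2$. Finally, the two numerical conditions make $|K_C+D|$ non-trivial and very ample respectively.
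\end{proof}

If many sections are constant along $C$, there is a smaller admissible number. Below we read $k/0$ as $\infty$.

\begin{lem}\label{count}
Suppose that $P_{-k}\geq2$ and that $\varphi_{-k}$ contracts $C$. Then either $k$ is admissible, or there are integers $i,j\geq0$ such that $i+j\geq P_{-k}-1$, $h^0(kA-i\pi_*S)>0$, and
$$\min\{m_0,k/i\}+\min\{m_1,k/j\}$$
is admissible.
\end{lem}

\begin{proof}
Let $V_a$ be the image of $H^0(W,\rd{kL}-aS)$ under restriction to $S$. Since $S$ moves, $\dim V_a$ is non-increasing in $a$. By assumption, the moving part of $V_a$ is numerically a sum of at least $\dim V_a-1$ copies of $C$.

If $\dim V_1\geq2$, take $\alpha=k$, $\beta=0$, and let $M$ be the moving part of $|\rd{kL}-S|$, which we may assume free. This shows that $k$ is admissible.

Otherwise let $i$ be maximal with $V_i\neq0$, and put $j=\dim V_0-1$. Then $P_{-k}=1+i+j$. Both $kL-iS$ and $kL|_S-jC$ are numerically equivalent to effective divisors, and the claim follows.
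\end{proof}

\begin{prop}\label{elliptic}
Suppose that $g=1$ and $\zeta<1/8$. Then either $B_X=B_{66}$ and $\zeta=1/11$, or $B_X\in\{B_1,B_1',B_{54}\}$ and $\zeta=1/9$. In both cases $P_{-1}=1$.
\end{prop}

\begin{proof}
By \eqref{zeta}, every $E_j$ meeting $C$ has $a_j<1/8$. So its center is a point of index at least $9$. Two such points would have $r+r'\leq24$ by \eqref{24}, and then $\zeta\geq\frac1r+\frac1{r'}\geq\frac16$. Hence there is only one such point $P$, of index $r$ with $9\leq r\leq24$.

It follows that $\zeta=1/r$, or $\zeta=2/r$ and $r\geq17$. All the $E_j$ meeting $C$ have the same discrepancy $e/r$, where $e\in\{1,2\}$.

By the classification of terminal singularities \cite[Section 6]{YPG}, $P\in X$ is analytically
$$\{xy=\phi(z^r,u)\}\subset\bC^4/\tfrac1r(r_1,r_2,1,0),\qquad r_1+r_2=r,\quad r_1>r_2 .$$
The quotient case is $\phi=u$. The corresponding pair $(b,r)\in B_X$ satisfies $br_1\equiv\pm1\pmod r$. So it is the prime packing of two pairs of indices $r_1$ and $r_2$.

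Let $E_j$ meet $C$. The generator of the canonical sheaf of the index one cover has the same character as $z$. Hence $\operatorname{ord}_{E_j}z\equiv e/r$ modulo $\bZ$. Comparing characters again, the orders of $x,y,z,u$ along $E_j$ are at least
$$w_1=\{er_1/r\},\qquad w_2=1-w_1,\qquad w_3=e/r,\qquad w_4=1,$$
where the braces denote the fractional part.

The completed local ring at $P$ is topologically spanned by the invariant monomials not divisible by $xy$. The number of those of weight at most $kw_3$ is asymptotic to
$$\frac{(kw_3)^3}{6r\,w_3}\Big(\frac1{w_1}+\frac1{w_2}\Big)=\frac{k^3}6\cdot\frac{w_3^2}{rw_1w_2}.$$
Suppose that $v>w_3^2/(rw_1w_2)$. Then, for $k$ large and divisible, some member of $|kA|$ has order $>ke/r$ along every $E_j$ meeting $C$. Intersecting its pullback with a general $C$ gives $k\zeta>k\zeta$, which is absurd. So $v\leq w_3^2/(rw_1w_2)$, that is,
$$v\leq\frac1{rr_1r_2}\quad(e=1),\qquad v\leq\frac1{rr_1r_2}+\frac1{r_1r_2(r_1-r_2)}\quad(e=2).$$

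The first bound is the volume lost by undoing the prime packing of $(b,r)$. The second is the volume lost by also undoing that of the resulting pair of index $r_1$. When $e=2$ we have $r\geq17$, so $r_1\geq9$. In both cases $v(B^{[8]})\leq0$.

By Lemma \ref{P1=0}, $P_{-1}>0$, and $B_X$ is listed in Lemma \ref{P1>0}(3); there $P_{-1}=1$. Hence $r\leq13$, $\zeta=1/r$ and $v\leq1/(rr_1r_2)$. This excludes the baskets with $s\geq10$, which have $v\geq1/60$. It also excludes $\{2,(2,5),(3,13)\}$, which has $v=1/130>1/468$.
\end{proof}

\section{\bf Proof of the main theorem}\label{sec proof}

\subsection{Proof of Theorem \ref{main}(1) when $P_{-1}>0$}\label{pf1}
It suffices to treat $m=9$. Suppose that $|9A|$ is composed with a pencil, and use the notation of Subsection \ref{pencils}.

Fix $D\in|A|$, and put $\delta_p=\max\{\delta\mid\delta S_p\leq D\}$ for $p\in\bP^1$. For $k\leq9$, every function in $H^0(X,kD)$ comes from $\bP^1$. Hence
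\begin{equation}\label{floor}
P_{-k}=1+\sum_p\rd{k\delta_p}\quad(k\leq9),\qquad\lambda\sum_p\delta_p\leq1 .
\end{equation}
If $h^0(S-A)>0$, then $D$ is contained in one member of $|S|$. In that case at most one $\delta_p$ is non-zero, and it is at most $1$.

If $P_{-9}\geq4$, Proposition \ref{effective} therefore gives $P_{-k}=1+\rd{k\delta}$ for $k\leq9$, with $\frac13\leq\delta\leq1$. If $P_{-9}\leq3$ and $P_{-4}\geq2$, then \eqref{floor} gives the same formula with $\frac14\leq\delta<\frac13$. Both contradict Lemma \ref{P1>0}(2).

So $B_X$ is one of the five baskets in Lemma \ref{P1>0}(1), and $v\leq17/660$. For each of them $(P_{-(a-1)},P_{-a},P_{-(a+1)})=(1,2,3)$ for some $a\in\{5,7,8\}$. A single $\delta_p$ cannot account for both jumps. Thus $\delta_p\geq\frac18$ and $\delta_q\geq\frac19$ for some $p\neq q$. It follows that $h^0(S-A)=0$ and $\lambda\leq72/17$. But then
$$\max\{\lambda,\lambda^2\}\,v\leq\Big(\frac{72}{17}\Big)^2\cdot\frac{17}{660}<\frac12,$$
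contrary to Theorem \ref{key}. \qed

\subsection{Proof of Theorem \ref{main}(1) when $P_{-1}=0$}\label{pf2}
Put $m_*=10$ for $\cE_1,\dots,\cE_5$, and $m_*=9$ otherwise. Let $\nu$ be the least positive integer with $P_{-\nu}>0$. It suffices to treat $m_*\leq m<m_*+\nu$. By Lemma \ref{P1=0}, $P_{-m}\geq3$ in this range.

Suppose that $|mA|$ is composed with a pencil, and write $mA\sim nS+F$ as in Subsection \ref{pencils}. After flops we may assume that $S$ is $f$-nef.

\medskip
{\bf Step 1.} {\it Reduction to a short list.}

We have $h^0(S-A)>0$. For $P_{-m}\geq4$ this is Proposition \ref{effective}. If $P_{-m}=3$, then $(B_X,m)$ is $(\cC(5,2),9)$, $(\cE_2,10)$, $(\cE_2,11)$ or $(\cE_3,10)$. In these cases $(m/2)^2v<\frac12$, and Theorem \ref{key} applies.

Write $S\sim A+G$ with $G\geq0$. For $0\leq i\leq n$ we get
\begin{equation}\label{descend}
(m-i)A\sim(n-i)S+iG+F,\qquad\text{so}\qquad P_{-m}-P_{-(m-i)}\leq i .
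\end{equation}
This excludes case (3) of Lemma \ref{P1=0} and all packings of $\cE_7,\cE_8,\cE_9$. By \eqref{tab2}, the remaining cases are $(\cC(5,j),9)$ with $j\geq3$ and those in the following table. Its last two columns are explained in Step 3.
{\small
\begin{equation}\label{tab3}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|l}
B_X&m&\lambda\leq&N(T)\text{ lies in}\\ \hline
\cC(5,2)&9&4&\{0,1,2,3\}\\
\cC(6,1)&9&2&\bZ\\
\cC(7,0)&9&3&\bZ\\
\cE_1&11&3&\{0,1,\frac32\}+\{0,\frac85,\frac{12}5,\frac{14}5,\frac{16}5\}\\
\cE_2&10,11,13&5&\{0,1,2,\frac32,\frac52,\frac72\}+\{0,\frac43\}\\
\cE_3&10,11,13&5&\{0,1,2\}+\{0,\frac43\}\\
\cE_4&11&3&\frac12\bZ
\end{array}
\end{equation}}

{\bf Step 2.} {\it The baskets $\cC(5,j)$ with $j\geq3$.}

Here $n=3$ and $P_{-8}=3$, so \eqref{descend} gives $|8A|=|2S|+G+F$. Let $D\in|2A|$. Since $|6A|+D\subset|8A|$ and $P_{-6}=2$, the moving part of $|6A|$ is $|S|$. Thus $3D\geq S_p$ for some $p$.

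The divisor $D+2G\in|2S|$ is a sum of two members of $|S|$, and it shares a component with $S_p$. So $D+2G=S_p+S_q$ for some $q$. Then
$$2(D+S_q-G)=3D-S_p+S_q\geq0 .$$
As $D+S_q-G\sim3A$, this contradicts $P_{-3}=0$.

\medskip
{\bf Step 3.} {\it Congruences for the cases in \eqref{tab3}.}

All these baskets have $r_Xv=1$, so $\lambda$ is an integer. The bound $\lambda\leq m/n$ gives the third column. In every case $P_{-\lambda}\leq1$.

Put $T=S-\lambda A$ and $\tau=-AT^2=\lambda^2v-AS^2$. Then $A^2T=0$. The Hodge index theorem and $AS^2\geq0$ give $0\leq\tau\leq\lambda^2v<\frac12$. By \eqref{cong}, the local indices $x_i$ of $T$ satisfy
\begin{equation}\label{Tcong}
\sum_i\frac{b_ix_i}{r_i}\in\bZ,\qquad\tau+N(T)\in2\bZ .
\end{equation}
Solving the first condition one prime at a time gives the last column of \eqref{tab3}. The second then forces $\tau=0$, with two exceptions.
\begin{itemize}
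\item $B_X=\cE_1$, $N(T)=\frac32+\frac{12}5$, $\tau=\frac1{10}$ and $\lambda=3$. The non-zero $x_i$ are $1$ at one pair of index $2$, $2$ at the pair of index $4$, and $2,3$ at two pairs of index $5$.
\item $B_X=\cE_2$, $N(T)=\frac52+\frac43$, $\tau=\frac16$, $\lambda\in\{4,5\}$ and $m\in\{10,11\}$. The non-zero $x_i$ are $1$ at three pairs of index $2$, $2$ at the pair of index $4$, and $1,2$ at the pairs of index $3$.
\end{itemize}

{\bf Step 4.} {\it The case $\tau>0$.}

For $(\cE_1,\lambda=3)$, $(\cE_2,\lambda=4)$ and $(\cE_2,\lambda=5)$ we have $AS^2=\frac1{20}$, $\frac1{42}$ and $\frac{11}{84}$ respectively. The local indices above give $N(S)=4+AS^2$ in each case. So $\chi(S)+\chi(-S)=0$ by \eqref{RR}.

We apply Proposition \ref{flips}(3), using three facts. Discrepancies do not decrease under $K$-flips. Over a terminal point of index $r>1$ there is a divisor of discrepancy $1/r$ \cite{Kaw}. An irreducible flipping curve on a terminal $3$-fold contains at most two non-Gorenstein points \cite[Theorem 6.2]{Mori}.

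For $\cE_1$, all indices on $X_j$ are therefore at most $5$. Thus $4(A_j\cdot\Gamma)\geq\frac4{20}>AS^2$ for every flipping curve $\Gamma$.

For $\cE_2$, the point of index $7$ on $X$ is a cyclic quotient point. So exactly one exceptional divisor over $X$ has discrepancy $<\frac14$. Hence $X_j$ has at most one point of index $>4$, and that index is at most $7$. Thus $4(A_j\cdot\Gamma)\geq\frac4{28}>AS^2$.

It follows that $\chi(S)=h^0(S)=2$, so $\chi(-S)=-2$. By \eqref{minusS}, $h^0(G)\geq2$. Now $(m-n)A\sim nG+F$ gives $P_{-(m-n)}\geq n+1\geq3$. But $m-n\in\{8,9\}$ and $P_{-8}=P_{-9}=2$, a contradiction.

\medskip
{\bf Step 5.} {\it The case $\tau=0$.}

Let $\Sigma\subset X$ be the preimage of a general hyperplane section of $Z$. It is a smooth surface with $h^1(\OO_\Sigma)=0$. By the Hodge index theorem $T|_\Sigma$ is numerically trivial, hence torsion.

The class group of a normal projective $3$-fold injects into that of a general hyperplane section \cite[Theorem 1]{RS}. So $T_Z=f_*T$ is a torsion class. It is non-zero, because
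\begin{equation}\label{two}
h^0(Z,T_Z+\lambda A)\geq2>P_{-\lambda}.
\end{equation}
Here $A$ also denotes $-K_Z$ and its pullbacks. The exceptional divisor $f^*T_Z-T$ is numerically trivial on $\Sigma$, so it does not meet $\Sigma$. Thus it lies over a finite subset of $Z$.

We now use the Weil pullback of Jiang and Liu \cite{JL}. By \cite[Corollary 1.4.3]{BCHM} there is a terminalization $X'=Z_q\to\cdots\to Z_0\to Z$, where $Z_0$ is a small $\bQ$-factorialization and each $g_i\colon Z_i\to Z_{i-1}$ is an extremal crepant divisorial contraction. Let $T_0$ be the pullback of $T_Z$, and put $T_i=\rd{g_i^*T_{i-1}}$ and $T'=T_q$.

Each $T_i$ is $g_i$-nef, so relative vanishing gives $Rg_{i*}\OO(T_i+kA)=\OO(T_{i-1}+kA)$ for all $k\in\bZ$. Therefore
$$\chi(X',T'+kA)=\chi(Z,T_Z+kA).$$
For $k\geq0$ this equals $h^0(Z,T_Z+kA)$. It vanishes for $k=0$, and by Serre duality also for $k=-1$.

The divisor $T'$ differs from the pullback of $T_Z$ only over a finite set. So $A^2T'=AT'^2=0$, and \eqref{RR} gives $N(T')=4$. Since $B_{X'}=B_X$, the local indices of $T'$ satisfy the first condition in \eqref{Tcong}. There are only four solutions. In each, $x_i=r_i/2$ on the sub-basket shown below and $x_i=0$ elsewhere. Formula \eqref{RR} gives the last row.
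$$\begin{array}{c|cccc}
B_X&\cC(6,1)&\cC(6,1)&\cC(7,0)&\cE_4\\ \hline
\text{sub-basket}&\{2^8\}&\{2^5,6\}&\{2^8\}&\{2^3,(3,10)\}\\
h^0(T_Z+kA),\ k=1,2,3&1,0,1&0,0,1&1,0,1&0,0,0
\end{array}$$
As $\lambda\leq3$ for these baskets, this contradicts \eqref{two}. \qed

\subsection{Proof of Theorem \ref{main}(2) and (3)}
We use the notation of Section \ref{sec crit}. By part (1), $m_1\leq10$. Moreover $m_1\leq9$ if $m_0\leq5$ or $P_{-1}>0$. By Lemma \ref{criterion}, an admissible $c$ gives birationality for $m\geq30$ if $c+2/\zeta<31$. When $g=1$, it gives generic finiteness for $m\geq22$ if $c+1/\zeta<23$.

We need one observation for $P_{-1}=1$ and $B_X\in\{B_1,B_{66}\}$. Here $r_Xv=1$, so the member of $|-K_Z|$ is a prime divisor $D$. Also $P_{-m_0}=2$. By minimality of $m_0$, a non-constant function in $H^0(Z,m_0D)$ has polar divisor exactly $m_0D$. Hence
\begin{equation}\label{prop}
f_*\pi_*S\sim-m_0K_Z .
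\end{equation}

{\bf Case 1.} $P_{-1}=1$ and $B_X=B_{66}$.

Here $m_0=5$ and $P_{-6}=3$. If $|6A|$ were composed with a pencil, then $6A-2\pi_*S$ would be linearly equivalent to an effective divisor, contrary to \eqref{prop}. So $m_1=6$, and $11$ is admissible. Lemma \ref{criterion}(1) and Proposition \ref{elliptic} give $\zeta\geq1/11$. By Lemma \ref{criterion}, $\varphi_{-m}$ is generically finite for $m\geq22$ and birational for $m\geq33$.

Jiang \cite[Section 4]{J} proved the following. If a canonical Fano $3$-fold has the volume and basket of $X_{66}$, and $|-6K|$ is not composed with a pencil, then its anti-canonical ring is that of a hypersurface $w^2=F_{66}(x,y,z,u)$ in $\bP(1,5,6,22,33)$. This applies to $Z$. In particular $\varphi_{-m}$ is not birational for $m\leq32$.

In the remaining cases we assume that Case 1 does not hold.

\medskip
{\bf Case 2.} $g\neq1$.

Take $c=m_0+m_1\leq18$. If $g=0$, then $\zeta\geq2$ and $\varphi_{-m}$ is birational for $m\geq19$. If $g\geq2$, then $\varphi_{-m}$ is generically finite for $m\geq18$, and $c+2/\zeta\leq5c/3\leq30$.

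\medskip
{\bf Case 3.} $g=1$ and $\zeta\geq1/8$.

Any admissible $c<15$ proves both statements. If $m_0\leq5$, take $c=m_0+m_1\leq14$. So assume $m_0\geq6$. By Lemmas \ref{P1>0}(1) and \ref{P1=0}, $P_{-12}\geq4$ and $P_{-14}\geq5$.

Suppose that $\varphi_{-14}$ contracts $C$, and apply Lemma \ref{count} with $k=14$. Either $14$ is admissible or $i+j\geq4$. In the latter case $i\geq3$, or $j\geq3$, or $i=j=2$. We get $c\leq\frac{14}3+10$, or $c\leq8+\frac{14}3$, or $c\leq14$. So $c<15$.

Suppose that $\varphi_{-14}$ does not contract $C$. Then neither does $\varphi_{-m}$ for $m\geq20$, so these maps are generically finite. Also $14\zeta\geq2$, since $C$ is elliptic.

If $\zeta\geq1/6$, then $m_0+m_1+2/\zeta\leq30$. If $1/7\leq\zeta<1/6$, then $\varphi_{-12}$ contracts $C$. By Lemma \ref{count}, either $12$ is admissible, or $i\geq2$, or $j\geq2$. This gives an admissible $c\leq16$, and $c+2/\zeta\leq30$.

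\medskip
{\bf Case 4.} $g=1$ and $\zeta<1/8$.

By Proposition \ref{elliptic}, $\zeta=1/9$, $P_{-1}=1$ and $B_X\in\{B_1,B_1',B_{54}\}$. It suffices to find an admissible $c\leq12$. As $12\zeta<2$, the map $\varphi_{-12}$ contracts $C$. By Lemma \ref{count} with $k=12$, we are done if $i\geq4$ or $j\geq3$.

For $B_1'$ and $B_{54}$ we have $i+j\geq P_{-12}-1=6$, so one of these holds. For $B_1$ we have $i+j\geq4$, and \eqref{prop} with $m_0=8$ gives $i\leq1$. So $j\geq3$.

This completes the proof of Theorem \ref{main}. \qed

\end{document}
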